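\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\renewcommand{\L}{\operatorname{L}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the order of a non-abelian quotient of $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baumeister--Kielak--Pierro that,
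for $n \geqslant 3$, the smallest non-trivial quotient of $\SAut(F_n)$ is
$\L_n(2)$, with the quotient map unique up to an automorphism of
$\L_n(2)$. The proof repeats, in an arbitrary non-trivial finite quotient,
the usual count of the ordered bases of $(\Z/2\Z)^n$. It uses no induction
on $n$, and the only result it quotes is that transvections generate
$\SAut(F_n)$.
\end{abstract}

\maketitle

\section{Introduction}

One of the problems collected by Lyndon~\cite[Problem 5]{Lyn} asks, among
other things, for a description of the quotients of $\Aut(F_n)$, the
automorphism group of the free group of rank $n$. A first step is to find
out how small a non-abelian quotient can be. This reduces to a question
about the index $2$ subgroup $\SAut(F_n)$, formed by the automorphisms
acting on the abelianisation of $F_n$ with determinant $1$.

There is an obvious candidate. The action on the vector space
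$V = \mathrm{H}_1(F_n;\Z/2\Z)$ defines the \emph{natural map}
\[
 \pi \colon \SAut(F_n) \to \GL(V) = \PSL_n(\Z/2\Z) = \L_n(2).
\]
Mecchia--Zimmermann~\cite{MZ} conjectured that $\Out(F_n)$ has no
non-abelian quotient smaller than $\L_n(2)$, and proved this in ranks $3$
and $4$. Baumeister--Kielak--Pierro~\cite{BKP} settled the conjecture by
establishing the following result, of which we give a new proof.

\begin{mainthm}
Let $n \geqslant 3$, and let $\phi \colon \SAut(F_n) \to K$ be an
epimorphism onto a non-trivial finite group. Then
$\vert K \vert \geqslant \vert \L_n(2) \vert$. If equality holds, then
$\phi = \alpha \circ \pi$ for some isomorphism
$\alpha \colon \L_n(2) \to K$.
\end{mainthm}

The proof in \cite{BKP} goes through the Classification of Finite Simple
Groups, one family at a time. An elementary proof was later given by
Kolay~\cite{Kol1}, using his inductive orbit--stabiliser
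method~\cite{Kol2}; this is the work closest to ours. Kolay lifts the
$2^n-1$ hyperplanes of $V$ to free factors of $F_n$. Using a change of
basis for each pair of these, he argues that the image in $K$ of
$(F_{n-1} \times F_{n-1}) \rtimes \SAut(F_{n-1})$ has at least $2^n-1$
conjugates. He then bounds the order of this image by induction on $n$.
This requires a base case in rank $2$, an estimate for the images of the
factors $F_{n-1}$, control of their intersections with the image of
$\SAut(F_{n-1})$, and an extra argument in rank $3$. The case of equality
rests on the theorem of Magnus giving a normal generator of the kernel of
$\Aut(F_n) \to \GL_n(\Z)$, and on the fact that killing the square of an
elementary matrix turns $\SL_n(\Z)$ into $\L_n(2)$.

We borrow three things from \cite{Kol1}: the free factors, the aim of
showing that they remain distinct in $K$, and the idea of exploiting the
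fact that left and right multiplications of a generator commute. None of
the other steps above will be needed.

\smallskip
We let $K$ act on the $\ker \phi$-orbits of subgroups of $F_n$. The free
factors give points $x_I$, indexed by the non-empty subsets $I$ of
$\{1, \dots, n\}$, and we show that the transvection $a_i \mapsto a_i a_j$
moves $x_I$ precisely when $j \in I$ (Proposition~\ref{distinct}). In
particular, the points are distinct.

Our main observation is that both halves of the theorem follow directly
from this. Once $x_{\{1\}}, \dots, x_{\{m-1\}}$ have been fixed, the point
$x_{\{m\}}$ can still be sent to $2^n - 2^{m-1}$ of the points $x_I$, and
the product of these numbers is $\vert \L_n(2) \vert$. If $K$ has exactly
this order, then it permutes the points $x_I$ just as $\L_n(2)$ permutes
the hyperplanes of $V$, and this identifies $\phi$.

\section{Preliminaries}

\subsection{Notation}
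Throughout, $n \geqslant 3$ and $N = \{1, \dots, n\}$, and
$a_1, \dots, a_n$ is a basis of $F_n$. Automorphisms are composed as
functions, from right to left, and $[g,h]$ stands for $ghg^{-1}h^{-1}$.

\subsection{Some elements of \texorpdfstring{$\Aut(F_n)$}{Aut(Fn)}}
For distinct $i,j \in N$ we define the following automorphisms, each of
which fixes the generators not shown:
\[
 \rho_{ij} \colon a_i \mapsto a_i a_j, \qquad
 \lambda_{ij} \colon a_i \mapsto a_j a_i, \qquad
 \epsilon_i \colon a_i \mapsto a_i^{-1}, \qquad
 \sigma_{ij} \colon a_i \leftrightarrow a_j.
\]
Those of the first two kinds are the \emph{transvections}. The map $\pi$
takes them onto the elementary matrices, and so $\pi$ is surjective. Those
of the last two kinds have determinant $-1$. We let $T < \SAut(F_n)$ be the
subgroup generated by the products $\epsilon_i \epsilon_j$; note that
$T \leqslant \ker \pi$.

\begin{thm}[Nielsen~\cite{Nie}; see also Gersten~\cite{Ger}]
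\label{generation}
The transvections generate $\SAut(F_n)$.
\end{thm}

The next lemma is standard. Its use in the study of quotients goes back at
least to Bridson--Vogtmann~\cite{BV}; see also \cite[Section 2]{BKP}.

\begin{lem}
\label{transvections}
Let $\phi$ be a homomorphism defined on $\SAut(F_n)$.
\begin{enumerate}
 \item If $T \leqslant \ker \phi$, then for all $i \neq j$ the four
 elements $\rho_{ij}^{\pm 1}, \lambda_{ij}^{\pm 1}$ have the same image
 under $\phi$.
 \item If $\ker \phi$ contains a transvection, then $\phi$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
Take $k \notin \{i,j\}$. Conjugation by $\epsilon_i \epsilon_j$ takes
$\rho_{ij}$ to $\lambda_{ij}$, and conjugation by $\epsilon_j \epsilon_k$
takes $\rho_{ij}$ to $\rho_{ij}^{-1}$. This gives (1). Permuting the basis,
we also see that all transvections are conjugate to $\rho_{ij}$ in
$\Aut(F_n)$. As $\epsilon_k$ commutes with $\rho_{ij}$, the conjugating
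elements can be chosen in $\SAut(F_n)$, and so (2) follows from
Theorem~\ref{generation}.
\end{proof}

\subsection{Some free factors of \texorpdfstring{$F_n$}{Fn}}
Up to inverting the generators, the following subgroups are those of
\cite[Section 2.2]{Kol1}.

\begin{dfn}
For a non-empty subset $I \subseteq N$ we put
\[
 H_I = \big\langle \, a_l \ \ (l \notin I), \quad
 a_p^{-1} a_q \ \ (p,q \in I) \, \big\rangle.
\]
We write $H_j$ for $H_{\{j\}} = \langle a_l \mid l \neq j \rangle$. For
$j \in I$ we also put
$\mu_{I,j} = \prod_{l \in I \smallsetminus \{j\}} \lambda_{lj}^{-1}$
(the factors commute).
\end{dfn}

\begin{lem}
\label{moves}
Let $I \subseteq N$ be non-empty, and let $i,j \in N$ be distinct.
\begin{enumerate}
 \item If $j \notin I$, then $\rho_{ij}(H_I) = H_I$.
 \item If $j \in I$ and $i \notin I$, then
 $\lambda_{ij}^{-1}(H_I) = H_{I \cup \{i\}}$.
 \item If $j \in I$, then $\mu_{I,j}$ takes $H_j$ to $H_I$, preserves
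 $H_m$ for every $m \neq j$, and commutes with $\rho_{ij}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Under $\rho_{ij}^{\pm 1}$, each listed generator of $H_I$ is either
fixed or multiplied on one side by $a_j$ or $a_j^{-1}$, and
$a_j \in H_I$.

\noindent (2) The automorphism $\lambda_{ij}^{-1}$ replaces the generator
$a_i$ of $H_I$ by $a_j^{-1} a_i$, and fixes the others.

\noindent (3) The first claim follows by applying (2) repeatedly. The other
two hold for each $\lambda_{lj}$ separately: we have $a_j \in H_m$, and the
automorphisms $\lambda_{lj}$ and $\rho_{ij}$ fix $a_j$ and multiply by it
on opposite sides.
\end{proof}

We also include the proof of the following well-known fact.

\begin{lem}
\label{stabiliser}
If $g \in \Aut(F_n)$ satisfies $g(H_j) = H_j$, then
$g(a_j) = u a_j^{\pm 1} v$ for some $u,v \in H_j$.
\end{lem}
\begin{proof}
Since $g(a_j) \notin H_j$, we may write $g(a_j) = ucv$, where
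$u,v \in H_j$ and $c$ is a reduced word whose first and last letters lie in
$\{a_j, a_j^{-1}\}$. The non-trivial powers of $c$ have the same property,
and so nothing cancels in an alternating product of such powers and
non-trivial elements of $H_j$. As $c$ and $H_j$ generate $F_n$, the letter
$a_j$ is such a product. It is therefore a power of $c$, and so
$c = a_j^{\pm 1}$.
\end{proof}

\section{The action on free factors}

From now on, $\phi \colon \SAut(F_n) \to K$ is an epimorphism onto a
non-trivial finite group. In this section we find $2^n-1$ distinct points
in a set on which $K$ acts.

\begin{dfn}
Given a subgroup $H \leqslant F_n$, let $[H]$ denote its orbit under
$\ker \phi$. Since $\ker \phi$ is normal, the rule
\[
 \phi(g).[H] = [g(H)]
\]
defines an action of $K$ on the set of these orbits. We put $x_I = [H_I]$
and $x_j = [H_j]$.
\end{dfn}

\begin{lem}
\label{key}
For distinct $i,j \in N$, the element $\phi(\rho_{ij})$ does not fix $x_j$.
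\end{lem}
\begin{proof}
Suppose that it does. Then there is $g \in \SAut(F_n)$ with
$\phi(g) = \phi(\rho_{ij})$ and $g(H_j) = H_j$. Pick $k \notin \{i,j\}$ and
put
\[
 s = g^{-1} \rho_{jk}\, g, \qquad
 t = \rho_{ij}^{-1} \rho_{jk}\, \rho_{ij} = \rho_{ik}\, \rho_{jk},
\]
so that $\phi(s) = \phi(t)$.

Write $g(a_j) = u a_j^{\pm 1} v$ as in Lemma~\ref{stabiliser}. According to
the sign, $\rho_{jk}$ multiplies this element on the right by
$v^{-1} a_k v \in H_j$ or on the left by $u a_k^{-1} u^{-1} \in H_j$. Hence
$s(a_j) \in a_j H_j$ or $s(a_j) \in H_j a_j$. Also, $s$ fixes $H_j$
pointwise. Thus $s$ commutes with $\lambda_{ji}$ in the first case, and
with $\rho_{ji}$ in the second.

On the other hand, $t \lambda_{ji} t^{-1}$ and $t \rho_{ji} t^{-1}$ fix
$H_j$ pointwise, and send $a_j$ to $a_i a_k a_j$ and $a_j a_k a_i$
respectively. Therefore
\[
 [t, \lambda_{ji}] = \lambda_{jk} \qquad \textrm{and} \qquad
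 [t, \rho_{ji}] = \rho_{jk}.
\]
As $\phi(s) = \phi(t)$, one of these two transvections lies in
$\ker \phi$. This contradicts Lemma~\ref{transvections}(2).
\end{proof}

\begin{prop}
\label{distinct}
The element $\phi(\rho_{ij})$ moves $x_I$ if and only if $j \in I$. In
particular, the $2^n-1$ points $x_I$ are pairwise distinct.
\end{prop}
\begin{proof}
If $j \notin I$, then $x_I$ is fixed by Lemma~\ref{moves}(1). If
$j \in I$, then by Lemma~\ref{moves}(3) the point $x_I$ is the image of
$x_j$ under an element commuting with $\phi(\rho_{ij})$, and so it is moved
by Lemma~\ref{key}. Thus the point $x_I$ determines the set $I$.
\end{proof}

\section{Counting and the conclusion}

We first bound the order of $K$, using a chain of point stabilisers.

\begin{prop}
\label{count}
We have
$\vert K \vert \geqslant \vert \phi(T) \vert \cdot \vert \L_n(2) \vert$.
\end{prop}
\begin{proof}
Let $K_m$ be the subgroup of $K$ fixing each of $x_1, \dots, x_m$, with
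$K_0 = K$. Since $T$ preserves every $H_j$, we have
$\phi(T) \leqslant K_n$.

Fix $m \in N$, and let $I$ be one of the $2^n - 2^{m-1}$ subsets of $N$
which contain some $j \geqslant m$. Put $\tau = \sigma_{mj} \epsilon_j$ if
$j > m$, and $\tau = 1$ if $j = m$, so that $\tau(H_m) = H_j$. By
Lemma~\ref{moves}(3), the element $\mu_{I,j} \tau$ of $\SAut(F_n)$ takes
$H_m$ to $H_I$ and preserves each of $H_1, \dots, H_{m-1}$. So $x_I$ lies
in the $K_{m-1}$-orbit of $x_m$. By Proposition~\ref{distinct}, this orbit
has at least $2^n - 2^{m-1}$ points, and hence
\[
 \vert K \vert
 = \vert K_n \vert \prod_{m=1}^n \vert K_{m-1} : K_m \vert
 \geqslant \vert \phi(T) \vert \prod_{m=1}^n (2^n - 2^{m-1})
 = \vert \phi(T) \vert \cdot \vert \L_n(2) \vert. \qedhere
\]
\end{proof}

It remains to see what happens when $\phi(T)$ is trivial.

\begin{prop}
\label{factor}
If $T \leqslant \ker \phi$, then $\ker \phi \leqslant \ker \pi$.
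\end{prop}
\begin{proof}
Let $V_I$ be the image of $H_I$ in $V$. We claim that for every
$g \in \SAut(F_n)$ and every non-empty $I \subseteq N$ there is a non-empty
$J \subseteq N$ with
\[
 \phi(g).x_I = x_J \qquad \textrm{and} \qquad \pi(g)(V_I) = V_J.
\]
By Theorem~\ref{generation}, we need only check this when $g$ is one of the
elements $\rho_{ij}^{\pm 1}, \lambda_{ij}^{\pm 1}$. By
Lemma~\ref{transvections}(1), neither $\phi$ nor $\pi$ distinguishes
between these four elements, so it is enough that one of them takes $H_I$
to some $H_J$. By Lemma~\ref{moves}(1) and (2), we may use $\rho_{ij}$ if
$j \notin I$, $\lambda_{ij}^{-1}$ if $j \in I$ and $i \notin I$, and
$\lambda_{ij}$ if $i,j \in I$. The claim follows.

When $g \in \ker \phi$, Proposition~\ref{distinct} forces $J = I$. So
$\pi(g)$ preserves each coordinate hyperplane $V_{\{j\}}$. It is therefore
a diagonal matrix over $\Z/2\Z$, and being invertible it is the identity.
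\end{proof}

\begin{thm}
\label{main}
Let $n \geqslant 3$, and let $\phi \colon \SAut(F_n) \to K$ be an
epimorphism onto a non-trivial finite group. Then
$\vert K \vert \geqslant \vert \L_n(2) \vert$. If equality holds, then
$\phi = \alpha \circ \pi$ for some isomorphism
$\alpha \colon \L_n(2) \to K$.
\end{thm}
\begin{proof}
Proposition~\ref{count} gives the inequality, and shows that in the case of
equality $\phi(T)$ is trivial. Then $\ker \phi \leqslant \ker \pi$ by
Proposition~\ref{factor}. The two kernels have the same finite index, so
they coincide, and this yields $\alpha$.
\end{proof}

\begin{cor}
For $n \geqslant 3$, the group $\L_n(2)$ is, up to isomorphism, the unique
smallest non-abelian quotient of $\Aut(F_n)$, and also of $\Out(F_n)$.
\end{cor}
\begin{proof}
Both groups map onto $\L_n(2)$ by acting on $V$, and every quotient of
$\Out(F_n)$ is one of $\Aut(F_n)$. In a non-abelian finite quotient of
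$\Aut(F_n)$ the image of $\SAut(F_n)$ has index at most $2$, and so is
non-trivial. Now apply Theorem~\ref{main} to this image.
\end{proof}

\begin{rmk}
The same argument shows that
$\vert K \vert \geqslant 2^{n-2} \vert \L_n(2) \vert$ whenever $\pi$ does
not factor through $\phi$. Indeed, suppose that $\ker \phi$ contains
$\xi = \prod_{l \in I} \epsilon_l$, where $i \in I$ and $j \notin I$ for
some $i,j \in N$. Then it contains
$[\xi, \sigma_{ij} \epsilon_j] = \epsilon_i \epsilon_j$ and, by
conjugation, all of $T$, which Proposition~\ref{factor} excludes. So
$\vert T \cap \ker \phi \vert \leqslant 2$, and as
$\vert T \vert = 2^{n-1}$, Proposition~\ref{count} gives the bound.
\end{rmk}

\end{document}
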